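\documentclass[10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\def\A{{\mathbb A}}
\def\Af{{\mathbb A}_{\rm fin}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\GL{\operatorname{GL}}
\def\SO{\operatorname{SO}}
\def\Aut{\operatorname{Aut}}
\def\Hom{\operatorname{Hom}}
\def\<{\langle}
\def\>{\rangle}
\def\bm{{\bf m}}
\def\bn{{\bf n}}
\def\e{{\bf e}}
\def\w{{\sf w}}
\def\sg{{}^\sigma\!}

\title{Algebraicity of critical values of $L$-functions for ${\rm SO}(n,2)\times{\rm GL}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
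Let $F$ be a holomorphic cusp form on an orthogonal group of signature $(n,2)$ and let $f$ be an elliptic newform. For $n\leq 3$, critical values of their tensor product $L$-function in the balanced case have been expressed by Petersson norms. We prove such a formula, with its reciprocity law, for every $n\geq 3$, every level and vector weight, and every critical point on or to the right of the center. We also prove the formula for definite orthogonal groups at all these points, extending the theorems of Furusawa and Morimoto. The main step is the Galois equivariance of Klingen Eisenstein series down to the unitary axis. As an application, we obtain period relations for Petersson norms of orthogonal modular forms.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a quadratic space over $\Q$, $\Pi$ a cuspidal automorphic representation of $\SO(V)$, and $f$ an elliptic newform. Deligne's conjecture \cite{D} predicts that the critical values of $L(z,\Pi\times f)$ are algebraic multiples of a period. This period depends on the position of the weight of $f$ among the archimedean parameters of $\Pi$ (cf.\,\cite{Yo}). Suppose that $V$ has signature $(n,2)$ and that $\Pi$ is generated by a holomorphic cusp form $F$. Then there is one position, which we call balanced, where the period should be the Petersson norm of $F$ times a power of that of $f$.
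For small $n$, the exceptional isomorphisms turn this into a classical problem. For $n=1$ it is Shimura's theorem on Rankin--Selberg convolutions \cite{Sh}. For $n=2$ it concerns triple product $L$-functions, treated by Garrett \cite{G1}, Harris--Kudla \cite{HK}, Garrett--Harris \cite{GH}, and Chen \cite{C1}. For $n=3$ it concerns ${\rm GSp}_4\times\GL_2$, where we have the results of Furusawa \cite{Fu}, B\"ocherer--Heim \cite{BH}, Pitale--Schmidt \cite{PS}, Saha \cite{Sa}, and Morimoto \cite{M2}. For $n\geq4$ we know of no earlier result.

When $V$ is definite and the weight of $f$ is dominant, the period should be a power of the Petersson norm of $f$. Furusawa and Morimoto made this conjecture explicit (cf.\,\cite[Conjecture 2]{M1}) and proved it in \cite{FM1}, \cite{FM2} for some of the critical points, under an assumption on the weight. Chen \cite{C2} extended their results to essentially self-dual cuspidal representations of general linear groups, by a method which needs gaps between the archimedean parameters.

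We settle both problems for all critical points on or to the right of the center. No condition is imposed on the level, the representations need not be tempered, and the endoscopic classification is not used.

Both $L$-functions come from a Klingen Eisenstein series on $\SO(d+2,2)$. As in \cite{GPR} and \cite{FM1}, its Fourier coefficients give the definite case. Its restriction to $\SO(d+1,2)$ gives the indefinite case, as in \cite{Fu} for $d=2$. There are three difficulties.
First, Harris' proof \cite{H1} of the rationality of Eisenstein series requires that no cusp form have the same Hecke eigenvalues, and the usual estimates do not give this near the unitary axis. We show that such a cusp form would produce an impossible pole of an Eisenstein series on a larger group. The use of non-unitarity to exclude poles goes back to Kim \cite{Ki}; here we apply it at the real place.
Second, the restriction need not be cuspidal. We remove its degenerate Fourier coefficients by a Hecke operator at an auxiliary prime. An auxiliary prime serves the same purpose for Siegel Eisenstein series in \cite{C1}.
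Third, the archimedean integrals are needed for all vector weights. We compute only their transcendental parts, and deduce their non-vanishing from the irreducibility of a generalized Verma module.

\subsection{Main results}
Let $f$ be a normalized newform of weight $k\geq2$, level $N_f$, and nebentypus $\omega$, with Gauss sum $G(\omega)$. Put
\[
\kappa=\tfrac{k-1}{2},\qquad p(f)=\pi^{k-1}\cdot G(\omega)\cdot\int_{\Gamma_0(N_f)\backslash\mathfrak H}|f(x+iy)|^2y^{k-2}\,dx\,dy.
\]
For a quadratic space $X$ with Gram determinant $\det X$, put $r_X=\lfloor\frac12\dim X\rfloor$. Let $\delta(X)=((-1)^{r_X}\det X)^{1/2}$ if $\dim X$ is even, and $\delta(X)=1$ otherwise. All $L$-functions have center $\frac12$. For a finite set $S$ of primes, $L^S$ denotes the Euler product over the primes outside $S$.

\subsubsection{Orthogonal groups of signature $(n,2)$}
Let $V$ have signature $(n,2)$ with $n\geq3$ and quadratic form $q(x)=\frac12(x,x)$. It is the sum of a hyperbolic plane and a space $L_V$ of signature $(n-1,1)$. Let $\mathcal C_V$ be a component of $\{y\in L_{V,\R}\,|\,q(y)<0\}$ and put $\mathfrak D_V=L_{V,\R}+i\mathcal C_V$. For a partition $\lambda=(\lambda_1\geq\cdots\geq\lambda_{\lfloor n/2\rfloor}\geq0)$, let $\mathbb S_\lambda$ be the corresponding irreducible representation of ${\rm O}(L_V)$. It is defined over $\Q$ and lies in a tensor product of $\lambda_1$ exterior powers of $L_V$. Let $\mathcal S_{\ell,\lambda}$ be the space of holomorphic cusp forms $F:\mathfrak D_V\times\SO(V)(\Af)\to\mathbb S_{\lambda,\C}$ of weight $(\ell,\mathbb S_\lambda)$. The group $\Aut(\C)$ acts on it through Fourier coefficients (see \S\,\ref{SS:forms}). The Petersson product is
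\[
(F_1,F_2)_{\rm Pet}=\int_{\SO(V)(\Q)^+\backslash\mathfrak D_V\times\SO(V)(\Af)}\bigl({\sf s}_yF_1(x+iy,g),\overline{F_2(x+iy,g)}\bigr)\,|q(y)|^{\ell-n}\,dx\,dy\,dg,
\]
where ${\sf s}_y$ is the reflection in $y$. With ${\sf c}\in\Aut(\C)$ the complex conjugation, we define the bilinear pairing $\<F,F'\>=(F,{}^{\sf c}F')_{\rm Pet}$.

Let $\Pi$ be an irreducible representation of $\SO(V)(\Af)$ occurring in $\mathcal S_{\ell,\lambda}$, and let $\mathcal S(\Pi)$ be its isotypic subspace. The two largest archimedean parameters are $b_0=\ell-\frac n2$ and $b_1=\lambda_1+\frac n2-1$. The balanced condition is
\begin{equation}\label{E:balanced}
b_0>\kappa>b_1.
\end{equation}
The right-half critical points of the degree $4r_V$ $L$-function $L(z,\Pi\times f)$ are then
\begin{equation}\label{E:crit1}
m\in\kappa+\tfrac n2+\Z,\qquad \tfrac12\leq m\leq\min\{b_0-\kappa,\,\kappa-b_1\}.
\end{equation}
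Our first main result is the following.

\begin{thm}\label{T:main1}
Assume \eqref{E:balanced} and let $m$ satisfy \eqref{E:crit1}. Let $F\in\mathcal S(\Pi)$ and $F'\in\mathcal S(\Pi^\vee)$. For all sufficiently large $S$, the function $L^S(z,\Pi\times f)$ is holomorphic at $m$, and
\begin{align*}
&\sigma\left(\frac{L^S(m,\Pi\times f)}{(2\pi i)^{2r_Vm}\cdot\pi^{2\ell-n}\cdot\delta(V)\cdot G(\omega)\cdot p(f)^{r_V-1}\cdot\<F,F'\>}\right)\\
&=\frac{L^S(m,\sg\Pi\times\sg f)}{(2\pi i)^{2r_Vm}\cdot\pi^{2\ell-n}\cdot\delta(V)\cdot G(\sg\omega)\cdot p(\sg f)^{r_V-1}\cdot\<\sg F,\sg F'\>}
\end{align*}
for every $\sigma\in\Aut(\C)$, provided that the two pairings are non-zero.
\end{thm}

The space $\mathcal S(\Pi)$ is spanned by arithmetic forms, that is, forms with algebraic Fourier coefficients. Taking $F\neq0$ arithmetic and $F'={}^{\sf c}F$, we get
\begin{equation}\label{E:alg}
L^S(m,\Pi\times f)\in\overline\Q\cdot\pi^{2r_Vm+2\ell-n}\cdot p(f)^{r_V-1}\cdot(F,F)_{\rm Pet}.
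\end{equation}
We do not assume multiplicity one. The theorem therefore gives period relations, analogous to those of Garrett \cite{G2} for Siegel modular forms.

\begin{cor}\label{C:periods}
Let $V_1,V_2$ have signature $(n,2)$. Let $F_1\in\mathcal S(\Pi_1)$ and $F_2\in\mathcal S(\Pi_2)$ be non-zero arithmetic forms of weight $(\ell,\mathbb S_\lambda)$ on $\SO(V_1)$ and $\SO(V_2)$, with the same standard $L$-factors at almost all primes. If $\ell>\lambda_1+2n+1$, then $(F_1,F_1)_{\rm Pet}/(F_2,F_2)_{\rm Pet}$ is algebraic. If $\Pi_1$ is tempered at almost all primes, then $\ell>\lambda_1+n+1$ suffices.
\end{cor}

\subsubsection{Definite orthogonal groups}
Let $W$ be positive definite of dimension $d$. Let $\rho_0$ be an irreducible algebraic representation of $\SO(W_\C)$ with highest weight $(t_1,\dots,t_{r_W})$; we put $t_1=0$ if $d=1$. An automorphic representation $\Sigma$ of weight $\rho_0$ means an irreducible $\SO(W)(\Af)$-module of smooth functions $\phi:\SO(W)(\Af)\to\rho_0$ with $\phi(\gamma h)=\gamma\phi(h)$ for $\gamma\in\SO(W)(\Q)$. Its conjugate $\sg\Sigma$ consists of the functions $\sg\phi=\sigma\circ\phi$. When the weight of $f$ is dominant, the right-half critical points of $L(z,\Sigma\times f)$ are
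\begin{equation}\label{E:crit2}
m\in\kappa+\tfrac d2+\Z,\qquad\tfrac12\leq m\leq\kappa-|t_1|-\tfrac d2+1.
\end{equation}
The first result for general $d$ was obtained in \cite{FM1}.

\begin{thm}[Furusawa--Morimoto]
Assume that $\rho_0$ is trivial, $d\geq4$, and $k>2d$. Then for a suitable $S$ we have $L^S(\frac{k-d+1}2,\Sigma\times f)\in\overline\Q\cdot\pi^{r_W(k-d+1)}\cdot p(f)^{r_W}$.
\end{thm}

The sequel \cite{FM2} treats general $\rho_0$, totally real fields, and the reciprocity law, for part of the critical range. Our second main result covers all of \eqref{E:crit2}.

\begin{thm}\label{T:main2}
Let $m$ satisfy \eqref{E:crit2}. For all sufficiently large $S$, the function $L^S(z,\Sigma\times f)$ is holomorphic at $m$, and
\[
\sigma\left(\frac{L^S(m,\Sigma\times f)}{(2\pi i)^{2r_Wm}\cdot\delta(W)\cdot p(f)^{r_W}}\right)=\frac{L^S(m,\sg\Sigma\times\sg f)}{(2\pi i)^{2r_Wm}\cdot\delta(W)\cdot p(\sg f)^{r_W}}
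\]
for every $\sigma\in\Aut(\C)$.
\end{thm}

\begin{rmk}
By \eqref{E:Euler} below, both theorems hold for any $S$ containing the ramified primes, as long as no Euler factor outside $S$ has a pole at $m$. This is automatic for tempered representations. We do not treat critical points to the left of the center, which would require the functional equation with its ramified factors.
\end{rmk}

In \S\,\ref{S:Eis} we construct the Eisenstein series and prove its Galois equivariance. The two integral representations are given in \S\,\ref{S:L}. In \S\,\ref{S:proofs} we deduce the main results. The local statements used there, Propositions \ref{P:unr}, \ref{P:archA}, and \ref{P:archB}, are proved in \S\,\ref{S:local}.

\subsection{Notation}
Put $\e(x)=e^{2\pi ix}$, and let $\psi$ be the finite part of the character of $\Q\backslash\A$ with real component $\e$. For $\sigma\in\Aut(\C)$, define $u_\sigma\in\widehat\Z^\times$ by $\sigma(\psi(x))=\psi(u_\sigma x)$. We regard $\omega$ as a Hecke character, so that
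\begin{equation}\label{E:Gauss}
\sigma(G(\omega))=\sg\omega(u_\sigma)\,G(\sg\omega).
\end{equation}
The letter $f$ also denotes the unitary cuspidal representation attached to the newform, and $f^\vee$ is its dual.

Algebraic representations of special orthogonal groups are realized in tensor spaces, on which $\Aut(\C)$ acts through the rational structure. This defines the conjugates of representations, linear maps, and pairings. For numbers $A,B$ depending on such data, $A\sim B$ means that $\sigma(A/B)$ equals the same ratio for the conjugate data, for all $\sigma$.

Real vector spaces carry the Lebesgue measure of a rational basis. Haar measures on finite adelic groups give rational volume to compact open subgroups, and volume $1$ to the hyperspecial subgroups outside $S$. A superscript $+$ denotes the identity component of a real group, or the intersection with it. For definite $W$ we write $[\SO(W)]=\SO(W)(\Q)\backslash\SO(W)(\Af)$.

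\section{Nearly holomorphic Klingen Eisenstein series}\label{S:Eis}

The goal of this section is Proposition \ref{P:Eis}.

\subsection{Orthogonal modular forms}\label{SS:forms}
Let $X=\Q e_1\oplus L_X\oplus\Q e_1^*$ have signature $(n,2)$ with $n\geq3$, where $e_1,e_1^*$ is a hyperbolic pair. In this subsection $G=\SO(X)$. Let $\bm(t)$ act by $t,1,t^{-1}$ on the three summands. For $x\in L_X$, define $\bn(x)$ by
\[
e_1\mapsto e_1,\qquad y\mapsto y+(x,y)e_1\quad(y\in L_X),\qquad e_1^*\mapsto e_1^*-x-q(x)e_1.
\]
Let $M=\bm(\GL_1)\SO(L_X)$ and $N=\bn(L_X)$. The stabilizers of $\Q e_1$ and $\Q e_1^*$ are $Q=MN$ and $Q^-=MN^-$. The open subset $\Omega=\bn(\mathfrak D_X)Q^-(\C)$ of $G(\C)$ is stable under left translation by $G(\R)^+$.

Let $\mathcal N(X)$ be the space of functions on $G(\Q)^+\backslash(\Omega\times G(\Af))$ which are holomorphic on $\Omega$, are smooth under $G(\Af)$, and generate a finite-dimensional algebraic representation of $Q^-(\C)$ by right translation. Fix a maximal compact subgroup $K_\infty$ of $G(\R)^+$ and $g_0\in\Omega$ with $g_0^{-1}K_\infty g_0\subset M(\C)$. Put $\mathfrak p^-={\rm Ad}(g_0)\mathfrak n^-$. Restriction to $G(\R)^+g_0$ identifies $\mathcal N(X)$ with the space of $\mathfrak p^-$-finite automorphic forms, that is, with the nearly holomorphic forms.

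Let $\rho$ be an algebraic representation of $\SO(L_{X,\C})$. An element $\Phi$ of $\mathcal N(X)\otimes\rho$ has weight $(\ell,\rho)$ if
\[
\Phi(g\,\bm(t)h)=t^\ell\rho(h)^{-1}\Phi(g),\qquad t\in\C^\times,\ h\in\SO(L_{X,\C}).
\]
It is called holomorphic if it is also right invariant under $N^-(\C)$. We then identify it with the function $\Phi(\bn(Z),g)$ on $\mathfrak D_X\times G(\Af)$ (cf.\,\cite{Ma}). The same rules extend any holomorphic $F:\mathfrak D_X\to\rho$ to $\Omega$, and we put $(F|\gamma)(Z)=F(\gamma\bn(Z))$. As usual, any automorphic form of the same $K_\infty$-type corresponds to a smooth function of $Z=x+iy$. For a nearly holomorphic form this function is $\Phi(\bn(Z)n_y,g)$, where $n_y\in N^-(\C)$ tends to $1$ as $y\to\infty$ along a ray.

Put $\iota=\bm(2\pi i)$. Every $\Phi\in\mathcal N(X)$ has a Fourier expansion
\begin{equation}\label{E:Fourier}
\Phi(\bn(Z)\iota^{-1}b\iota,g)=\sum_{\xi\in L_X}a_\xi(b,g;\Phi)\,\e((\xi,Z)),\qquad b\in Q^-(\C),
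\end{equation}
whose coefficients are regular functions of $b$. We omit $b$ when $b=1$. By the Koecher principle, $\xi$ runs over the closure of the dual cone $-\mathcal C_X$.

The term $\xi=0$ is the constant term along $Q$. For isotropic $\xi\neq0$, the subsum over $\Q\xi$ is the constant term along the stabilizer of the plane $\<e_1,\xi\>$. Indeed, averaging over the part of the unipotent radical inside $N$ leaves this subsum. On the real points of the remaining part, the coefficients are polynomial and invariant under a lattice, hence constant. In particular, $\Phi$ is cuspidal if and only if $a_\xi=0$ whenever $q(\xi)=0$.

We use the $q$-expansion principle for the automorphic vector bundles attached to algebraic representations of $Q^-$ (see \cite[\S\,6]{H2} and \cite{Ho}).

\begin{thm}[$q$-expansion principle]
For $\Phi\in\mathcal N(X)$ and $\sigma\in\Aut(\C)$, there is $\sg\Phi\in\mathcal N(X)$ such that
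\[
a_\xi(b,g;\sg\Phi)=\sigma\bigl(a_\xi(b,\bm(u_\sigma)^{-1}g;\Phi)\bigr),\qquad \xi\in L_X,\ b\in Q^-(\Q),\ g\in G(\Af).
\]
\end{thm}

This action commutes with $G(\Af)$ and with taking the constant terms above. It also commutes with restriction to the orthogonal group of a subspace of signature $(n-1,2)$ containing $e_1,e_1^*$, since each coefficient of the restriction is a finite sum of coefficients of $\Phi$. Finally, $\iota^{-1}\mathfrak g_\Q\iota$ acts on \eqref{E:Fourier} by differential operators in $b$ with rational coefficients. So $\sigma$ is semilinear for this rational structure on $U(\mathfrak g)$.

Suppose $\rho$ is irreducible with highest weight $(\mu_j)$. Put
\[
\Lambda(\ell,\rho)=\bigl(\ell-\tfrac n2;\ \mu_1+\tfrac n2-1,\ \mu_2+\tfrac n2-2,\dots\bigr).
\]
This is the infinitesimal character of the holomorphic forms of weight $(\ell,\rho)$. Let $\Phi$ be square-integrable, of the same $K_\infty$-type, and with real infinitesimal character $\Lambda$. The standard computation with the Casimir operator gives, with a suitable norm on $\mathfrak p^-$,
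\begin{equation}\label{E:Casimir}
\Vert\mathfrak p^-\Phi\Vert^2=\bigl(|\Lambda(\ell,\rho)|^2-|\Lambda|^2\bigr)\Vert\Phi\Vert^2.
\end{equation}

\subsection{Induced representations}\label{SS:induced}
Let $W$ be positive definite of dimension $d\geq1$, and let $\Sigma$ have weight $\rho_0$. Adding two hyperbolic planes, put
\[
L=\Q e_2\oplus W\oplus\Q e_2^*,\qquad U=\Q e_1\oplus L\oplus\Q e_1^*,\qquad G=\SO(U).
\]
From now on $M$, $N$, and $Q$ refer to $U$. We write points of $\mathfrak D_U$ as $Z=\tau e_2^*+x-\tau'e_2$ with $\tau,\tau'\in\mathfrak H$ and $x\in W_\C$. Let $P$ be the stabilizer of $\<e_1,e_2\>$. Its Levi subgroup is $\GL_2\times\SO(W)$ and its modulus character is $|\det|^{d+1}$. Put
\[
I(z)={\rm Ind}_{P(\A)}^{G(\A)}(f|\det|^z\otimes\Sigma).
\]
Extend $|\det|$ to a function $\eta$ on $G(\A)$ by the Iwasawa decomposition. Its real component is a constant multiple of $|q({\rm Im}\,Z)|/{\rm Im}\,\tau$.

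Fix $s\in\frac12\Z$ with $s\geq0$ such that
\begin{equation}\label{E:mu}
\mu=\kappa-s-\tfrac d2\quad\text{is an integer}\ \geq|t_1|.
\end{equation}
Put $a=2s+d+1$ and $\ell_0=\mu+a=k-\mu$. Let $\rho$ be the representation of $\SO(L_\C)$ with highest weight $(\mu,t_1,\dots,t_{r_W})$. We identify $\rho_0$ with the subspace of $\rho$ fixed by the unipotent radical of the stabilizer of $\Q e_2$. We have
\begin{equation}\label{E:HC}
\Lambda(\ell_0,\rho)=\bigl(\kappa+s;\ \kappa-s,\ t_1+\tfrac d2-1,\dots,t_{r_W}+\tfrac d2-r_W\bigr).
\end{equation}
Let $\mathcal V=U(\mathfrak g)\otimes_{U(\mathfrak q^-)}\rho^*$ be the generalized Verma module of weight $(\ell_0,\rho)$. Since $s\geq0$, it is irreducible and unitarizable (cf.\,\cite{EHW}). It is a holomorphic discrete series if $s>0$ and a limit of such if $s=0$.

Let $p\in P(\R)^+$ have Levi component $(A,h)$, and let $j(A,\tau)$ be the usual automorphy factor. The $M$-component of $p\,\bn(Z)$ acts on $e_1$ by $\det A/j(A,\tau)$ and on $e_2$ by $j(A,\tau)$. Hence, for $u\in\rho_0$ and a holomorphic function $\theta$ on $\mathfrak H$,
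\begin{equation}\label{E:slash}
(\theta(\tau)u)|p=(\det A)^{\ell_0}j(A,\tau)^{-k}\theta(A\tau)\,h^{-1}u.
\end{equation}
Let $\mathcal W$ be the space of smooth functions $\w:G(\Af)\to\rho_0$ with the following two properties. They are left invariant under the unipotent radical of $P$. For each $g$, the function $(A,h)\mapsto|\det A|^{-a/2}\w(Ahg)$ lies in the tensor product of $\Sigma$ with the $\psi$-Whittaker model of the finite part of $f$. By \eqref{E:slash}, the holomorphic vectors of weight $(\ell_0,\rho)$ in $I(s)$ are the functions
\[
\varphi_\w(Z,g)=\sum_{t\in\Q_{>0}}t^{\ell_0}\,\w(\bm(t)g)\,\e(t\tau),\qquad\w\in\mathcal W.
\]
Since $a\equiv k\pmod2$, the function $\sg\w(g)=\sigma(\w(\bm(u_\sigma)^{-1}g))$ belongs to the space attached to $(\sg f,\sg\Sigma,s)$.

We say that a function has exponent $z$ if the positive real scalars $t\in\GL_2(\R)$ act on it from the left by $t^{2z+d+1}$. The coefficients $a_{te_2}$ of a holomorphic form of weight $(\ell_0,\rho)$ lie in $\rho_0$. So \eqref{E:slash} shows:
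\begin{equation}\label{E:exponent}
\text{the constant term along $P$ of a holomorphic form of weight $(\ell_0,\rho)$ has exponent $s$.}
\end{equation}

\subsection{Cusp forms with Eisenstein eigenvalues}
For a quadratic space $X$, let $R_X$ be ${\rm Sym}^2$ if $\dim X$ is odd and $\wedge^2$ if $\dim X$ is even. Let $\Sigma_1$ be a cuspidal representation of $\SO(X)(\A)$, and let $S$ contain the ramified primes. By Langlands' theory, $L^S(z,\Sigma_1\times f)$ is meromorphic on $\C$. Put
\[
c(z,\Sigma_1)=\frac{L^S(z,\Sigma_1\times f)\,L^S(2z,f,R_X)}{L^S(z+1,\Sigma_1\times f)\,L^S(2z+1,f,R_X)}.
\]

\begin{lemma}\label{L:poles}
\noindent
\begin{itemize}
\item[(1)] A pole of $c(z,\Sigma_1)$ at a real point $t>0$ is simple, and can occur only if $f=f^\vee$.
\item[(2)] There is no pole at a real point $t>\frac12$ in either of the following cases: $X$ is definite and all entries of the infinitesimal character of $\Sigma_1$ have absolute value less than $\kappa$; or $\Sigma_{1,\infty}$ is a holomorphic discrete series with parameter $(b_0;b_1,\dots)$, where $b_0>\kappa>b_1$.
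\end{itemize}
\end{lemma}

\begin{proof}
Add two hyperbolic planes to $X$ and consider the Eisenstein series induced from $f|\det|^z\otimes\Sigma_1$. The intertwining operator in its constant term is the product of $c(z,\Sigma_1)$ and the local operators at $S\cup\{\infty\}$. A local operator does not vanish identically at any point, as one sees from sections supported in the open cell. So a pole of $c$ at $t$ is a pole of the Eisenstein series of at least the same order. By \cite[IV.1.11, IV.3.12]{MW}, such a pole is simple, requires $f=f^\vee$, and has a square-integrable residue. This proves (1).

For (2), restrict the real component of the induced representation at $t$ to the identity component. It becomes a finite sum of standard modules induced from discrete series. If there is a pole, one of them has a unitary Langlands quotient. This quotient contains a minimal $K$-type of the standard module \cite[Theorem 15.10]{Kn}.

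The maximal compact subgroup $K$ is a product of two special orthogonal groups, for the positive and the negative part of the space. Split the coordinates on its maximal torus accordingly. Up to sign changes, the discrete part of the parameter is
\[
\Lambda_0=(\kappa,\Lambda_+\mid\Lambda_-,\kappa),
\]
where $(\Lambda_+\mid\Lambda_-)$ is the parameter of $\Sigma_{1,\infty}$. The entries of $\Lambda_+$ have absolute value less than $\kappa$, and $\Lambda_-$ is empty or equals $b_0>\kappa$. The infinitesimal character has squared length $|\Lambda_0|^2+2t^2$. The only roots orthogonal to $\Lambda_0$ are the noncompact roots $\pm\beta$, where $\beta=(1,0\mid0,-1)$.

Let $\varrho_c$ and $\varrho'_n$ be the half sums of the compact and the noncompact roots which are positive on $\Lambda_0$. By Vogan's formula \cite[Theorem 15.1]{Kn}, a minimal $K$-type has highest weight
\[
\chi=\Lambda_0+\varrho_n'-\varrho_c+\tfrac j2\beta,\qquad j\in\{0,\pm1\}.
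\]
Complete these roots to a positive system by adding $j\beta$ if $j\neq0$, and $-\beta$ if $j=0$. Let $\varrho_n$ be the resulting half sum of noncompact roots. Then $\chi-\varrho_n+\varrho_c$ equals $\Lambda_0$ or $\Lambda_0+\frac12\beta$. Both are strictly dominant for $K$, so $\chi-\varrho_n$ is dominant. Parthasarathy's Dirac inequality \cite[Lemma 4.2]{VZ} now gives
\[
|\Lambda_0|^2+2t^2\leq|\chi-\varrho_n+\varrho_c|^2\leq|\Lambda_0|^2+\tfrac12.
\]
Hence $t\leq\frac12$.
\end{proof}

\begin{lemma}\label{L:nocusp}
Assume $L^S(s+1,\Sigma\times f)\neq0$. Then there is no non-zero holomorphic cusp form of weight $(\ell_0,\rho)$ on $G$ which is unramified outside $S$ and has the Hecke eigenvalues of $I(s)$ there.
\end{lemma}

\begin{proof}
First, $L^S(z,\Sigma\times f)$ has no real pole $z>\frac12$. Indeed, the largest one would be a pole of $c(z,\Sigma)$, contrary to Lemma \ref{L:poles}(2).

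Suppose such a cusp form exists, and let $\Sigma_1$ be an irreducible constituent of the representation it generates. Then
\[
L^S(z,\Sigma_1\times f)=L^S(z-s,f^\vee\times f)\,L^S(z+s,f\times f)\,L^S(z,\Sigma\times f).
\]
At $z=s+1$ the first factor has a pole and the other two do not vanish. At $z=s+2$ all three are finite. So $c(z,\Sigma_1)$ has a pole at $s+1$. If $s>0$, this contradicts Lemma \ref{L:poles}(2), by \eqref{E:HC}. If $s=0$, then $f=f^\vee$ by Lemma \ref{L:poles}(1). But then the second factor also has a pole, so the pole of $c(z,\Sigma_1)$ is not simple. This is again a contradiction.
\end{proof}

\subsection{Klingen Eisenstein series}
For $\w\in\mathcal W$, let $E(z,\w)$ be the $\rho$-valued Eisenstein series attached to the section $\varphi_\w\eta^{z-s}$ of $I(z)$. Its constant term along $Q$ is zero. For level one and scalar weight, M\"uller and Scheithauer \cite{MuS} determined when its value at $z=s$ is a holomorphic form. This can fail for $s=\frac12$, which is why we work in $\mathcal N(U)$.

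\begin{prop}\label{P:Eis}
Let $\w\in\mathcal W$ be unramified outside $S$.
\begin{itemize}
\item[(1)] $E(z,\w)$ is holomorphic at $z=s$, and $E(\w)=E(s,\w)$ is nearly holomorphic of weight $(\ell_0,\rho)$.
\item[(2)] If $\sigma\in\Aut(\C)$ and $L^S(s+1,\sg\Sigma\times\sg f)\neq0$, then $\sg E(\w)=E(\sg\w)$.
\end{itemize}
\end{prop}

\begin{proof}
For $s=0$, all Eisenstein series attached to $I(z)$ are holomorphic at $s$ and define an intertwining map on $I(0)$. So $E(\w)$ is a holomorphic form.

Let $s\geq\frac12$. The poles at $s$ are at most simple, and the residue is an intertwining map from $I(s)$ to the square-integrable forms. The residue of $E(z,\w)$ is therefore a holomorphic form whose constant term has exponent $-s$. By \eqref{E:exponent} it is cuspidal, hence zero. Since $\mathfrak p^-$ kills $\varphi_\w$, we have $\mathfrak p^-(\varphi_\w\eta^{z-s})=(z-s)\varphi_1\eta^{z-s}$, where the components of $\varphi_1$ lie in $I(s)$. Thus $\mathfrak p^-E(\w)$ is a residue, and is square-integrable. Its components have types $(\ell_0-1,\rho')$ with $\rho'\subset\rho\otimes L$. By \eqref{E:HC},
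\[
|\Lambda(\ell_0-1,\rho')|^2-|\Lambda(\ell_0,\rho)|^2\leq\bigl(1-2(\kappa+s)\bigr)+\bigl(1+2(\kappa-s)\bigr)=2-4s\leq0.
\]
So $(\mathfrak p^-)^2E(\w)=0$ by \eqref{E:Casimir}. This proves (1). The constant term along $P$ is
\begin{equation}\label{E:constant}
E(\w)_P=\varphi_\w+\varphi',
\end{equation}
where the components of $\varphi'$ lie in ${\rm Ind}(f^\vee|\det|^{-s}\otimes\Sigma)$.

For (2), put $E'=\sg E(\w)-E(\sg\w)$. This form has weight $(\ell_0,\sg\rho)$ and infinitesimal character $\Lambda(\ell_0,\sg\rho)$. Outside $S$ it has the same Hecke eigenvalues as $\sg\w$. By Lemma \ref{L:nocusp}, it suffices to show that $E'$ is holomorphic and cuspidal.

Let $s>0$. The center of $\GL_2(\Af)$ acts from the left on the two terms of \eqref{E:constant} by $\omega|\ |^{d+1+2s}$ and $\omega^{-1}|\ |^{d+1-2s}$. The powers are integers, so conjugation by $\sigma$ preserves them. Also $\sg\varphi_\w=\varphi_{\sg\w}$. Hence $E'_P$ has exponent $-s$, and $E'$ is square-integrable by \cite[I.4.11]{MW}. It is then holomorphic by \eqref{E:Casimir}, and cuspidal by \eqref{E:exponent}.

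Let $s=0$. Then $E'$ is holomorphic. Let $\mathcal K$ be the sum of the spaces of the $\varphi_\w$ for $(f,\Sigma)$ and for $(f^\vee,\Sigma)$, with $\w$ unramified outside $S$. The global intertwining operator $\mathcal M=\mathcal M(0)$ is an involution of $\mathcal K$, and $\varphi'=\mathcal M\varphi_\w$. We must show that $\mathcal M$ commutes with $\sigma$.

We claim that $\varphi\in\mathcal K$ is the constant term of an automorphic form only if $\mathcal M\varphi=\varphi$. By Franke's theorem \cite[Theorem 14]{Fr}, every automorphic form is a sum of Laurent coefficients of Eisenstein series induced from cusp forms. Projecting to the cuspidal support at hand, we find a meromorphic family $\varphi(z)$ such that $\varphi$ is the constant Laurent coefficient at $0$ of
\[
\Psi(z)\eta^z,\qquad\Psi(z)=\varphi(z)+\mathcal M(-z)\varphi(-z).
\]
No power of $\log\eta$ occurs in $\varphi$. So $\Psi$ is holomorphic at $0$ and $\Psi(0)=\varphi$. The claim follows from $\mathcal M(z)\Psi(z)=\Psi(-z)$.

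Conversely, every fixed vector of $\mathcal M$ is the constant term of a holomorphic Eisenstein series. Hence the involutions $\mathcal M$ and $\mathcal M'=\sigma^{-1}\mathcal M\sigma$ have the same fixed space. If $f\neq f^\vee$, both interchange the two summands of $\mathcal K$, so their common fixed space is the graph of each and $\mathcal M'=\mathcal M$.

Suppose $f=f^\vee$. Then $\mathcal K$ is the tensor product over $p\in S$ of the local induced representations. Up to a scalar, $\mathcal M$ is the product of the leading Laurent coefficients of the local intertwining operators. These operators are rational functions of $p^{-z}$, whose series expansions have coefficients given by finite sums with rational volumes. So they commute with $\sigma$, up to the scalars involved in identifying $f_p^\vee$ with $f_p$. Thus $\mathcal M'$ is a multiple of $\mathcal M$, and so $\mathcal M'=\pm\mathcal M$. The sign is $+$ because the fixed spaces agree.
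\end{proof}

\section{Tensor product $L$-functions}\label{S:L}

\subsection{Unramified factors and the normalizing $L$-function}
Let $A_p\in\GL_2(\C)$ be the Satake parameter of $f$ at a good prime $p$. Let $x_p$ be that of $\Pi$, in the standard representation of the $L$-group. Then $L_p(z,\Pi\times f)=\det(1-p^{-z}x_p\otimes A_p)^{-1}$. The characteristic polynomials of $p^{\kappa}A_p$ and $p^{\dim V/2}x_p$ are $\Aut(\C)$-equivariant, by the rationality of the Satake transform. Hence, for critical $m$,
\begin{equation}\label{E:Euler}
\sigma\bigl(L_p(m,\Pi\times f)^{-1}\bigr)=L_p(m,\sg\Pi\times\sg f)^{-1}.
\end{equation}
The same holds for definite groups.

We keep the notation of \S\,\ref{SS:induced}. Put $m=s+\frac12$ and $\epsilon=d-2r_W\in\{0,1\}$. By \eqref{E:mu} we have $1\leq2m\leq k-1$ and $2m\equiv k+d\pmod 2$. So $2m$ is critical for $L(z,f,R_W)$. For even $d$ this is a Dirichlet $L$-function, and the following formula is classical. For odd $d$ it is proved in \cite{St1} and \cite{St2}.

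\begin{thm}[Sturm]\label{T:Sturm}
We have $L^S(2m,f,R_W)\sim(2\pi i)^{2m(1+\epsilon)}\cdot G(\omega)\cdot p(f)^\epsilon$.
\end{thm}

For an automorphic representation $\Sigma_1$ of an orthogonal group, we write
\[
D^S(z)=L^S(z+1,\Sigma\times f)\,L^S(2z+1,f,R_W),\qquad\mathcal L^S(z,\Sigma_1)=\frac{L^S(z+\frac12,\Sigma_1\times f)}{D^S(z)}.
\]

\subsection{Integral representations}
Fix $\alpha\in\Q_{>0}$ and put
\[
\nu=e_2-\alpha e_2^*,\qquad v=e_2+\alpha e_2^*,\qquad W'=W\oplus\Q v,\qquad V=v^\perp\subset U,\qquad H=\SO(V).
\]
Thus $W'$ is positive definite. The space $V$ has signature $(n,2)$ with $n=d+1$, and $L_V=W\oplus\Q\nu$. We have $(\nu,Z)=\tau+\alpha\tau'$ on $\mathfrak D_U$, and $\tau=(\nu/2,Z)$ on $\mathfrak D_V$. The integrals below belong to the family studied in \cite{GPR} and \cite{JZ}. We take $S$ to contain $2$ and all primes at which the data are ramified or $\alpha$ is not a unit. We first assume ${\rm Re}(z)\gg0$.

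\subsubsection{Fourier coefficients}
Define $\gamma\in G(\Q)^+$ to be the identity on $W$, and to send $e_1,e_2,e_1^*,e_2^*$ to $-e_2^*,e_1^*,-e_2,e_1$. Let $\Sigma'$ be an automorphic representation of $\SO(W')$ of weight $\rho'$. Suppose we are given a non-zero $\SO(W')$-invariant pairing $[\ ,\ ]$ on $\rho\times\rho'$. For $y\in-\R_{>0}\nu$, let $E_\nu(y,g;z,\w)$ be the coefficient of $\e((\nu,Z))$ in $E(z,\w)$ at ${\rm Im}\,Z=y$.

The isotropic planes containing $e_1$ do not contribute to this coefficient, since $q(\nu)\neq0$. By Witt's theorem, the other rational isotropic planes form a single orbit of $\SO(W')N$. It is represented by $\gamma$, and the stabilizer is $\SO(W)N_0$ with $N_0=\bn(\Q e_2^*)$. Unfolding and applying Proposition \ref{P:unr} below, we get for $\phi'\in\Sigma'$
\begin{equation}\label{E:intA}
\int_{[\SO(W')]}[E_\nu(y,h;z,\w),\phi'(h)]\,dh=\mathcal L^S(z,\Sigma')\cdot Z_S(z,T_\infty(z),\w,\phi').
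\end{equation}
Here $T_\infty(z)\in\Hom_{\SO(W)}(\rho_0,\rho)$ is given by
\[
T_\infty(z)u=\int_\R\int_{W_\R}\bigl((\e(\tau)u\,\eta^{z-s})|\gamma\bigr)(Z)\,\e(-(\nu,Z))\,dx\,d({\rm Re}\,\tau'),\qquad{\rm Im}\,Z=y,
\]
and $Z_S(z,T,\w,\phi')$ is the integral of
\[
\eta(\gamma\bn(x)h)^{z-s}\,\psi(-(\nu,x))\int_{[\SO(W)]}\bigl[T\w(h_0\gamma\bn(x)h),\phi'(h_0h)\bigr]\,dh_0
\]
over $\bn(x)h\in(\SO(W)N_0)(\Q_S)\backslash(\SO(W')N)(\Q_S)$.

\subsubsection{Restriction}\label{SS:restriction}
Assume $n\geq3$, $\ell\geq\ell_0$, and $\mu\geq\lambda_1$; then $\ell\geq n+\lambda_1$. Let $\rho_V$ be an irreducible $\SO(L_V)$-constituent of $\mathbb S_\lambda$ which contains $\rho_0$. By the interlacing rule, $\rho_V$ occurs in $\rho$.

Since $\mathcal V$ is unitarizable, its restriction to $H$ is a direct sum of irreducible lowest weight modules. Their lowest types are read off from $\mathcal V/\mathfrak n_V\mathcal V=\C[v]\otimes\rho^*$, where $N_V=\bn(L_V)$. The type $(\ell,\rho_V)$ occurs in degree $\ell-\ell_0$. So there is a non-zero polynomial $\mathcal P:L_\C\to\Hom(\rho,\rho_V)$, homogeneous of degree $\ell-\ell_0$, such that
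\[
F\longmapsto(\mathcal DF)|_{\mathfrak D_V},\qquad\mathcal D=\mathcal P\bigl((2\pi i)^{-1}\partial\bigr),
\]
is $H(\R)^+$-equivariant from weight $(\ell_0,\rho)$ to weight $(\ell,\rho_V)$. We regard $\mathcal D$ as an element of $U(\mathfrak n)\otimes\Hom(\rho,\rho_V)$. In this way it acts by right differentiation on all automorphic forms of this $K_\infty$-type.

Let $F'\in\mathcal S(\Pi^\vee)$. When we unfold the pairing with $F'$, the isotropic planes inside $V$ contribute nothing, since $F'$ is cuspidal. The other planes form the $H(\Q)$-orbit of $\<e_1,e_2\>$, with stabilizer $\bm(\GL_1)\SO(W)N_V$. The rational points of $\bm(\GL_1)$ collapse the sum defining $\varphi_\w$. With Proposition \ref{P:unr} we get
\begin{equation}\label{E:intB}
\<\mathcal DE(z,\w)|_H,F'\>=\mathcal L^S(z,\Pi)\cdot Z'_S(z,T'_\infty(z),\w,F').
\end{equation}
Here $T'_\infty(z)\in\Hom_{\SO(W)}(\rho_0,\mathbb S_\lambda)$ is given by
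\[
T'_\infty(z)u=\int_{\mathcal C_V}{\sf s}_y\,\mathcal D(\e(\tau)u\,\eta^{z-s})(iy)\,e^{-\pi(\nu,y)}\,|q(y)|^{\ell-n}\,dy,
\]
and $Z'_S(z,T',\w,F')$ is the integral of
\[
\eta(h)^{z-s}\int_{[\SO(W)]}\bigl(T'\w(h_0h),\,a_{\nu/2}(\bm(-1)h_0h;F')\bigr)\,dh_0
\]
over $h\in(\SO(W)N_V)(\Q_S)\backslash H(\Q_S)$.

In both cases, the integral over $[\SO(W)]$ defines at each $p\notin S$ a bilinear form $\mathcal B$ on $\Sigma_p\times\Sigma'_p$, respectively on $\Sigma_p\times\Pi_p^\vee$. The local zeta integral at $p$ is given by the formula for $Z_S$ or $Z'_S$, with $\Q_p$ in place of $\Q_S$.

\begin{prop}\label{P:unr}
For $p\notin S$, the local zeta integral equals $\mathcal L_p(z,\Sigma')$, respectively $\mathcal L_p(z,\Pi)$, times the value of $\mathcal B$ on the spherical vectors.
\end{prop}

\begin{proof}
For the first integral this is the unramified computation of \cite{GPR}, as used in \cite{FM1}; see also \cite[\S\,4]{JZ}. For the second integral we give a proof in \S\,\ref{SS:unr}, which includes the non-split groups.
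\end{proof}

\section{Proof of main results}\label{S:proofs}

\subsection{Proof of Theorem \ref{T:main2}}
We need the following result at the real place, proved in \S\,\ref{SS:archA}.

\begin{prop}\label{P:archA}
The function $T_\infty(z)$ extends holomorphically to a neighborhood of ${\rm Re}(z)\geq0$. For all $y$ we have
\[
T_\infty(s)=C\cdot T,\qquad C=(2\pi i)^{2m+r_W}\cdot\delta(W)\cdot\delta(W'),
\]
where $T$ is independent of $y$ and is the restriction to $\rho_0$ of an operator defined over $\Q$. The image of $T$ generates $\rho$ under $\SO(W'_\C)$.
\end{prop}

We argue by induction on the dimension. In dimension one the $L$-function is $1$. Let $\Sigma'$ be an automorphic representation of weight $\rho'$ on a definite space $W'$ of dimension $d+1\geq2$. Let $m=s+\frac12$ be a right-half critical point for $\Sigma'$. Choose $v\neq0$ in $W'$, and put $W=v^\perp$ and $\alpha=q(v)$.

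Take $\phi'\in\Sigma'$ with $\phi'(1)\neq0$. Its restriction to $\SO(W)$ is non-zero. So it pairs non-trivially with a vector $\phi$ of some $\Sigma$, whose weight $\rho_0$ occurs in $\rho'^*$. Condition \eqref{E:crit2} for $\Sigma'$ says that $\mu$ is an integer with $\mu\geq|t_1'|$, where $t_1'$ is the first entry of the highest weight of $\rho'$. By interlacing, \eqref{E:mu} holds and $\rho'^*$ occurs in $\rho$. By Proposition \ref{P:archA}, the projection of $T$ to $\rho'^*$ is non-zero. Since the branching from $\SO(W')$ to $\SO(W)$ is multiplicity free,
\begin{equation}\label{E:period}
\int_{[\SO(W)]}[T\phi(h),\phi'(h)]\,dh\neq0.
\end{equation}
Condition \eqref{E:mu} says that $m+\frac12$ satisfies \eqref{E:crit2} for $\Sigma$. For large $S$, the induction hypothesis and Theorem \ref{T:Sturm} show that $D^S$ is holomorphic at $s$, with
\begin{equation}\label{E:D}
D^S(s)\sim(2\pi i)^{2m(r_W+1+\epsilon)+r_W}\cdot\delta(W)\cdot G(\omega)\cdot p(f)^{r_W+\epsilon}.
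\end{equation}

We now choose $\w$. Outside $S$ it is the normalized spherical vector. At $S$ it is supported on the open set $P(\Q_S)\gamma K'$, where $K'$ is a small compact open subgroup of $(\SO(W')N)(\Q_S)$. On $\gamma K'$ the section takes the value $\mathsf W\otimes\phi$, for a Whittaker function $\mathsf W$ with $\mathsf W(1)=1$. Then $Z_S$ is a finite sum, entire in $z$. Its value $Z_S(s,T,\w,\phi')$ is a non-zero multiple of \eqref{E:period}.

Put $\w^\sigma(g)=\sg\w(g\,\bm(u_\sigma))$. Apply $\sigma$ to the finite sum, replace $x$ by $u_\sigma^{-1}x$, and use $\bm(u)\gamma\bm(u)^{-1}={\rm diag}(u,u)\gamma$. This gives
\begin{equation}\label{E:ZS}
\sigma\bigl(Z_S(s,T,\w,\phi')\bigr)=\sg\omega(u_\sigma)\,Z_S(s,\sg T,\w^\sigma,\sg\phi').
\end{equation}
By \eqref{E:intA} and Proposition \ref{P:Eis}(1), $\mathcal L^S(z,\Sigma')$ is holomorphic at $s$. The same holds for the conjugate data. In particular $L^S(z,\Sigma'\times f)$ is holomorphic at $m$.

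If $D^S(s)=0$, then it vanishes for all conjugate data by \eqref{E:D}, and both sides of the asserted formula are zero. Otherwise Proposition \ref{P:Eis}(2) applies for every $\sigma$. Letting $y\to\infty$ in \eqref{E:intA} at $z=s$, we get
\[
\int_{[\SO(W')]}[a_\nu(h;E(\w)),\phi'(h)]\,dh=C\cdot\mathcal L^S(s,\Sigma')\cdot Z_S(s,T,\w,\phi').
\]
By Proposition \ref{P:Eis}(2), $\sigma$ takes the left-hand side to the same expression for $(\w^\sigma,\sg\phi')$. With \eqref{E:ZS} and \eqref{E:Gauss}, we conclude that $\mathcal L^S(s,\Sigma')\sim C^{-1}G(\omega)^{-1}$. Multiplying by \eqref{E:D} gives
\[
L^S(m,\Sigma'\times f)\sim(2\pi i)^{2m(r_W+\epsilon)}\cdot\delta(W')\cdot p(f)^{r_W+\epsilon}.
\]
Since $r_W+\epsilon=r_{W'}$, the induction is complete.\qed

\subsection{Proof of Theorem \ref{T:main1}}
We begin with two statements in the setting of \S\,\ref{SS:restriction}. The first is proved in \S\,\ref{SS:archB}.

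\begin{prop}\label{P:archB}
The integral $T'_\infty(z)$ converges and is holomorphic for ${\rm Re}(z)>-1$. We have
\[
T'_\infty(s)=C'\cdot T',\qquad C'=(2\pi i)^{r_W}\cdot\pi^{n-2\ell}\cdot\delta(V)\cdot\delta(W),\qquad T'=\Gamma_0\circ\mathcal P(e_2)|_{\rho_0},
\]
where $\Gamma_0\in{\rm End}(\mathbb S_\lambda)$ is defined over $\Q$. The map $T'$ is non-zero and its image lies in ${\sf s}_\nu\rho_V$.
\end{prop}

Let $p$ be a prime with $\omega(p)=1$ at which all data, including $\w$, are unramified. Let $\mathbb T_p$ be the spherical Hecke operator of $H(\Q_p)$ with Satake transform $x\mapsto\det(1-p^{-m}x\otimes A_p)$. Let $\Xi(\w)$ be the component of $\mathbb T_p(\mathcal DE(\w)|_H)$ with generalized infinitesimal character $\Lambda(\ell,\rho_V)$.

\begin{lemma}\label{L:aux}
The form $\Xi(\w)$ belongs to $\mathcal S_{\ell,\lambda}$.
\end{lemma}

\begin{proof}
Let $\xi\in L_V$ with $q(\xi)=0$. For $t\neq0$ we have $q(\xi+tv)>0$, so $\xi+tv$ is outside the closed cone. Hence the $\xi$-th coefficient of $\mathcal DE(\w)|_H$ is the restriction of the $\xi$-th coefficient of $\mathcal DE(\w)$. It vanishes if $\xi=0$.

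Let $\xi\neq0$, and let $P'\subset H$ be the stabilizer of $\<e_1,\xi\>$. Choose $\gamma'\in\SO(L)(\Q)^+$ moving $\Q\xi$ to $\Q e_2$. By \eqref{E:constant}, the constant term of $\mathcal DE(\w)|_H$ along $P'$ is
\[
h\longmapsto\mathcal D\varphi_\w(\gamma'h)+\mathcal D\varphi'(\gamma'h).
\]
The modulus character of $P'$ is $|\det|^d$. So the two terms lie in representations of $H$ induced from
\[
f|\det|^{1/2+s}\otimes\Sigma\qquad\text{and}\qquad f^\vee|\det|^{1/2-s}\otimes\Sigma,
\]
where $\Sigma$ is restricted to the orthogonal factor of the Levi subgroup of $P'$.

The Satake transform of $\mathbb T_p$ vanishes at every parameter containing $p^mA_p^{-1}$. So $\mathbb T_p$ kills the first term. If $s=0$ it also kills the second, because $\omega(p)=1$ gives $f_p\cong f_p^\vee$. If $s>0$, the infinitesimal characters occurring in the second term have the entry $\kappa-s+\frac12$. This entry lies strictly between $b_1$ and $b_0$, so these characters differ from $\Lambda(\ell,\rho_V)$. Hence $\Xi(\w)$ is cuspidal. It is holomorphic by \eqref{E:Casimir}.
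\end{proof}

Now let $V,\Pi,m,F,F'$ be as in Theorem \ref{T:main1}, and put $s=m-\frac12$. Fix a compact open subgroup $K$ fixing $F$ and $F'$. The spaces $\mathcal S=\mathcal S(\Pi)^K$ and $\mathcal S'=\mathcal S(\Pi^\vee)^K$ are finite-dimensional and are dual under $\<\ ,\ \>$. The same holds for their conjugates. Consider the functionals on $\mathcal S'$ of the form
\[
\beta(F'')=\int_{[\SO(W)]}\bigl(\jmath\,\phi(h_0),\,a_{\nu/2}(\bm(-1)h_0g;F'')\bigr)\,dh_0.
\]
Here $\nu\in L_V\cap(-\mathcal C_V)$, $W=\nu^\perp\subset L_V$, and $g\in H(\Af)$. The vector $\phi$ lies in some $\Sigma$ of weight $\rho_0$, and $\jmath$ embeds $\rho_0$ in an irreducible $\SO(L_V)$-constituent of $\mathbb S_\lambda$. A cusp form is determined by its Fourier coefficients. So finitely many such functionals $\beta_1,\dots,\beta_J$ span the dual of $\mathcal S'$.

For each $\beta_j$, form $U=V\oplus\Q v$ with $q(v)=-q(\nu)$. Condition \eqref{E:crit1} says exactly that $\mu\in\Z$, $\mu\geq\lambda_1$, and $\ell\geq\ell_0$. So we are in the setting of \S\,\ref{SS:restriction}. Choose $\rho_V$ so that ${\sf s}_\nu\rho_V$ contains the image of $\jmath$. By Proposition \ref{P:archB} and multiplicity one for the branching to $\SO(W)$, we may scale $\mathcal P$ so that $T'=\jmath$.

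Fix a prime $p$ with $\omega(p)=1$ at which all these data are unramified. Let $S\ni p$ be large, and put $S'=S\setminus\{p\}$. Let $\w_j$ be spherical outside $S'$. At $S'$ let it be supported on the open set $P(\Q_{S'})gK'$, with $K'\subset H(\Q_{S'})$ small, and with value $\mathsf W\otimes\phi$ on $gK'$. By the theory of the Kirillov model, we can take $\mathsf W({\rm diag}(t,1))$ to be the characteristic function of a small neighborhood of $1$. Then $Z'_{S'}$ is a finite sum. After scaling $\w_j$, we have
\[
Z'_{S'}(s,T',\w_j,F'')=\beta_j(F''),\qquad Z'_{S'}(s,\sg T',\sg\w_j,\sg F'')=\sigma(\beta_j(F''))
\]
for all $F''\in\mathcal S'$. The second identity follows from the first by the substitution $h\mapsto\bm(u_\sigma)^{-1}h$.

By \eqref{E:intB}, each $\mathcal L^{S'}(z,\Pi)$ is holomorphic at $s$, and likewise for the conjugate data. By Theorem \ref{T:main2}, formula \eqref{E:D} holds for each of the denominators $D^{S'}$. This proves the holomorphy of $L^S(z,\Pi\times f)$ at $m$. Put
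\[
\mathcal R_\sigma=\frac{L^S(m,\sg\Pi\times\sg f)}{(2\pi i)^{2r_Vm}\cdot\pi^{2\ell-n}\cdot\delta(V)\cdot G(\sg\omega)\cdot p(\sg f)^{r_V-1}}.
\]
If $D^{S'}(s)=0$ for some $j$, then $\mathcal R_\sigma=0$ for all $\sigma$ and we are done. So we may assume that Proposition \ref{P:Eis}(2) applies to all $j$ and $\sigma$.

Let $\Theta_j\in\mathcal S$ be the average over $K$ of the $\Pi$-isotypic component of $\Xi(\w_j)$. This is defined by Lemma \ref{L:aux}. By Proposition \ref{P:Eis}(2) and \S\,\ref{SS:forms}, every step in its construction commutes with $\sigma$. So $\sg\Theta_j$ is the form attached to the conjugate data. The operator $\mathbb T_p$ acts on $\Pi$ by $L_p(m,\Pi\times f)^{-1}$, and $r_V=r_W+1+\epsilon$. Combining \eqref{E:Euler}, \eqref{E:intB}, \eqref{E:D}, and Proposition \ref{P:archB}, we find $c_j\in\C^\times$ such that
\begin{equation}\label{E:final}
\<\sg\Theta_j,\sg F''\>=\mathcal R_\sigma\cdot\sigma\bigl(c_j\beta_j(F'')\bigr),\qquad F''\in\mathcal S',\ \sigma\in\Aut(\C).
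\end{equation}
If $\mathcal R_\sigma=0$ for one $\sigma$, then all $\Theta_j$ vanish, and so $\mathcal R_\sigma=0$ for every $\sigma$. Otherwise the $\Theta_j$ span $\mathcal S$, because the $\beta_j$ span the dual of $\mathcal S'$. Write $F=\sum_jx_j\Theta_j$. Then \eqref{E:final} gives
\[
\<\sg F,\sg F'\>=\mathcal R_\sigma\cdot\sigma\Bigl(\sum_jx_jc_j\beta_j(F')\Bigr)
\]
for all $\sigma$. Comparing with $\sigma=1$ proves the theorem.\qed

\subsection{Proof of Corollary \ref{C:periods}}
Take any newform $f$ of weight $k=\ell+\lambda_1$. Then $\kappa=\frac12(b_0+b_1)$, and $m=\frac12(\ell-\lambda_1-n+1)$ satisfies \eqref{E:crit1}. By unitarity, the eigenvalues of the Satake parameters of $\Pi_1$ have absolute value at most $p^{n/2}$. So the Euler product converges absolutely for ${\rm Re}(z)>\frac n2+1$, and for ${\rm Re}(z)>1$ in the tempered case. Under our assumptions, $L^S(m,\Pi_1\times f)=L^S(m,\Pi_2\times f)\neq0$ for large $S$. Now apply \eqref{E:alg} to $F_1$ and $F_2$.\qed

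\section{Computation of local zeta integrals}\label{S:local}

\subsection{The unramified integral}\label{SS:unr}
We work over $\Q_p$, and write $\Sigma$ and $\Pi$ for $\Sigma_p$ and $\Pi_p^\vee$. Let $\phi^\circ$ and $F^\circ$ be their spherical vectors. The form $\mathcal B$ is $\SO(W)$-invariant and satisfies $\mathcal B(\phi,\bn(x)F)=\psi(-(\nu/2,x))\mathcal B(\phi,F)$. Let $H_0\subset H$ be the stabilizer of $\nu$. The stabilizer of $\Q_pe_2$ in $G$ has Levi subgroup $\GL_1\times H_0$.

We use two identities for an unramified character $\chi$ with $|\chi(p)|$ small. Both hold for split and non-split unramified groups. The first is due to Sugano \cite{Su}:
\begin{equation}\label{E:Sugano}
\int_{\Q_p^\times}\mathcal B(\phi^\circ,\bm(t)F^\circ)\chi(t)|t|^{-d/2}\,d^\times t=\frac{L(\frac12,\Pi\times\chi)}{L(1,\Sigma\times\chi)L(1,\chi^2)^\epsilon}\,\mathcal B(\phi^\circ,F^\circ).
\end{equation}
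The second is due to Murase and Sugano \cite{MS}. Let $\Pi_0$ be a representation of $H_0$ with a one-dimensional space of spherical vectors. Let $\mathcal B_0$ be an $H_0$-invariant form on $\Pi_0\times\Pi$, and let $\varphi$ be spherical in ${\rm Ind}^G(\chi\otimes\Pi_0)$. Then
\begin{equation}\label{E:MS}
\int_{H_0\backslash H}\mathcal B_0(\varphi(h),hF^\circ)\,dh=\frac{L(\frac12,\Pi\times\chi)}{L(1,\Pi_0\times\chi)L(1,\chi^2)^\epsilon}\,\mathcal B_0(\varphi(1),F^\circ).
\end{equation}

Write $f_p|\det|^z={\rm Ind}(\chi_1\otimes\chi_2)$. Both sides of the desired identity are power series in $\chi_1(p)$ and $\chi_2(p)$. So we may assume $|\chi_1(p)|\ll|\chi_2(p)|\ll1$, where all the integrals below converge absolutely. Let $\varphi$ be the spherical section induced from $\chi_1\otimes\chi_2\otimes\Sigma$ on the stabilizer of the flag $\<e_2\>\subset\<e_1,e_2\>$, with $\varphi(1)=\phi^\circ$. By the Jacquet integral for $\GL_2$, the normalized spherical Whittaker section is
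\[
g\longmapsto L(1,\chi_1\chi_2^{-1})\int_{\Q_p}\varphi(\bn(xe_2^*)g)\,\psi(-x)\,dx.
\]
The section $\varphi$ is left invariant under $\bn(\Q_pe_2)$, and $e_2^*\equiv-\nu/\alpha$ modulo $e_2$. So this integral can be absorbed in the quotient by $N_V$. The local zeta integral becomes
\[
L(1,\chi_1\chi_2^{-1})\int_{H_0\backslash H}\int_{\SO(W)\bn(W)\backslash H_0}\mathcal B(\varphi(h_0h),h_0hF^\circ)\,dh_0\,dh.
\]
The inner integral defines an invariant form $\mathcal B_0$ on $\Pi_0\times\Pi$, where $\Pi_0={\rm Ind}^{H_0}(\chi_2\otimes\Sigma)$. By the Iwasawa decomposition, its value on the spherical vectors is \eqref{E:Sugano} for $\chi_2$. The outer integral is \eqref{E:MS} for $\chi_1$. Finally,
\[
L(1,\Pi_0\times\chi_1)=L(1,\Sigma\times\chi_1)\,L(1,\chi_1\chi_2)\,L(1,\chi_1\chi_2^{-1}),
\]
and $L(1,\chi_1\chi_2)L(1,\chi_1^2)^\epsilon L(1,\chi_2^2)^\epsilon=L_p(2z+1,f,R_W)$. Proposition \ref{P:unr} follows.\qed

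\subsection{A non-vanishing lemma}
Both archimedean non-vanishing statements rest on the following observation.

\begin{lemma}\label{L:cyclic}
Let $O\subset G(\R)^+$ be open and non-empty, and let $Z_0\in\mathfrak D_U$. Consider a linear functional on finite-order jets at $Z_0$ of holomorphic functions $\mathfrak D_U\to\rho$. Suppose it kills $(\theta(\tau)u)|g$ for all holomorphic $\theta$, all $u\in\rho_0$, and all $g\in O$. Then it is zero.
\end{lemma}

\begin{proof}
By real analyticity in $g$, we may take $O=G(\R)^+$. The finite-order functionals at $Z_0$ form a $\mathfrak g$-module, which is $\mathcal V$ up to an inner automorphism of $\mathfrak g$. Those killing all the given functions form a proper submodule. This submodule is zero because $\mathcal V$ is irreducible.
\end{proof}

\subsection{Proof of Proposition \ref{P:archB}}\label{SS:archB}
We have $\mathcal D(\varphi_\w\eta^{z-s})=\sum_j(z-s)^j\varphi_j\eta^{z-s}$, a finite sum in which the components of $\varphi_j$ are $K_\infty$-finite vectors of $I(s)$. For $y\in\mathcal C_V$, put $t=(\nu/2,y)$ and $|q(y)|=t^2\zeta$. So $\zeta$ is bounded, and vanishes to first order on the boundary of the cone.

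We use the norm defined by $({\sf s}_y\,\cdot,\bar\cdot)|q(y)|^\ell$. In this norm, the Whittaker function of $\varphi_j\eta^{z-s}$ is
\[
O\bigl((t\zeta)^{{\rm Re}(z)+n/2}\,t^{k/2}(1+t)^Be^{-2\pi t}\bigr)
\]
for some $B$. A fixed vector of $\mathbb S_\lambda$ has norm $O(t^\ell\zeta^{(\ell-\lambda_1)/2})$. The invariant measure is $|q(y)|^{-n}dy$. So the exponent of $\zeta$ in the integrand is ${\rm Re}(z)+\frac12(\ell-\lambda_1-n)\geq{\rm Re}(z)$, and that of $t$ is ${\rm Re}(z)+\frac k2+\ell-\frac n2-1$. This proves convergence for ${\rm Re}(z)>-1$.

At $z=s$ we have $\mathcal D(\e(\tau)u)=\e(\tau)\mathcal P(e_2)u$. Hence $T'_\infty(s)=\Gamma\circ\mathcal P(e_2)|_{\rho_0}$, where
\[
\Gamma=\int_{\mathcal C_V}{\sf s}_y\,|q(y)|^{\ell-n}e^{-2\pi(\nu,y)}\,dy.
\]
On each exterior power of $L_V$, the operator $q(y){\sf s}_y$ is polynomial in $y$. Since $\ell-n\geq\lambda_1$, the operator ${\sf s}_y|q(y)|^{\ell-n}$ on $\mathbb S_\lambda$ is a polynomial over $\Q$, homogeneous of degree $2(\ell-n)$. Write $y=t(x-\nu)$, with a new variable $t>0$ and with $x\in W_\R$, $q(x)<\alpha$. The integral over $t$ lies in $\pi^{n-2\ell}\Q$. The moments of the ellipsoid $q(x)<\alpha$ are rational multiples of its volume, which is
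\[
\frac{(2\pi\alpha)^{d/2}}{\Gamma(\frac d2+1)\sqrt{\det W}}\in(2\pi i)^{r_W}\cdot\delta(V)\cdot\delta(W)\cdot\Q^\times.
\]
Here we used $\det V=2\alpha\det W$. Thus $\Gamma=C'\Gamma_0$ with $\Gamma_0$ rational.

The operator $\Gamma$ maps $\rho_V$ to ${\sf s}_\nu\rho_V$. It is injective because $({\sf s}_yu,\bar u)>0$ for $u\neq0$. Suppose that $\mathcal P(e_2)$ vanished on $\rho_0$. Then $\mathcal D$ would kill every $\theta(\tau)u$. By \eqref{E:slash} and equivariance, $\mathcal D((\theta(\tau)u)|g)$ would vanish on $\mathfrak D_V$ for all $g$ in the open set $P(\R)^+H(\R)^+$. This contradicts Lemma \ref{L:cyclic}.\qed

\subsection{Proof of Proposition \ref{P:archA}}\label{SS:archA}
For $x\in W$, let $\bar\bn(x)\in\SO(L)$ fix $e_2^*$, send $w\in W$ to $w+(x,w)e_2^*$, and send $e_2$ to $e_2-x-q(x)e_2^*$. Computing the $M$-component of $\gamma\bn(Z)$ gives, for $t>0$ and $u\in\rho_0$,
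\[
\varphi_{t,u}(Z):=\bigl((\e(t\tau)u)|\gamma\bigr)(Z)=\tau'^{-a}\,\e\bigl(t\tau-tq(x)/\tau'\bigr)\,\rho(\bar\bn(x/\tau'))u.
\]
For real $x$, put $y_1={\rm Im}\,\tau$ and $y_2={\rm Im}\,\tau'$. Then $\eta(\gamma Z)$ is a constant multiple of $y_1y_2/(|\tau'|^2y_1+q(x)y_2)$.

Replace $x$ by $|\tau'|x$ in $T_\infty(z)$. The inner integral becomes $|\tau'|^{-1-2z}$ times the integral of $\e(-q(x){\rm Re}\,\tau')$ against a Schwartz function of $x$. This Schwartz function stays in a bounded set when ${\rm Re}\,\tau'\in\R$ and $z$ lies in a compact set. By Parseval's formula, the last integral is $O(|\tau'|^{-d/2})$. So the iterated integral is holomorphic for ${\rm Re}(z)>-\frac d4$.

Let $z=s$, and put $b=a-\frac d2>1$. Let $\Delta$ be the Laplacian of $W$. For a polynomial $\mathsf p$ and $j\geq0$, we have
\begin{align*}
\int_{W_\R}\mathsf p(x/\tau')\,\e(-q(x)/\tau')\,dx&=\frac{(\tau'/i)^{d/2}}{\sqrt{\det W}}\,\Bigl(\exp\bigl(\tfrac{\Delta}{4\pi i\tau'}\bigr)\mathsf p\Bigr)(0),\\
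\int_{{\rm Im}\,\tau'=y_2}(\tau'/i)^{-b-j}\,\e(-\alpha\tau')\,d\tau'&=\frac{(2\pi)^{b+j}\alpha^{b+j-1}}{\Gamma(b+j)}.
\end{align*}
Therefore
\begin{equation}\label{E:T}
T_\infty(s)u=\frac{i^{-a}(2\pi)^b\alpha^{b-1}}{\Gamma(b)\sqrt{\det W}}\sum_{j\geq0}\frac{(-\alpha/2)^j}{j!\,b(b+1)\cdots(b+j-1)}\,\Delta^j\bigl(\rho(\bar\bn(x))u\bigr)\Big|_{x=0}.
\end{equation}
The sum is finite and is defined over $\Q$. Since $\det W'=2\alpha\det W$ and $a-\lceil d/2\rceil=2m+r_W$, the factor in front lies in $C\cdot\Q^\times$.

It remains to show that the span $\mathcal E_\nu$ of $\SO(W'_\C)\cdot T\rho_0$ is all of $\rho$. The stabilizer of $\nu$ in $M(\C)$ is generated by $\SO(W'_\C)$ and $\bm(-1)h_1$, where $h_1$ is $-1$ on $\<e_2,e_2^*\>$ and $1$ on $W$. By \eqref{E:T}, $h_1$ acts on $T\rho_0$ by $(-1)^\mu$. So $\mathcal E_\nu$ is stable under the whole stabilizer. It therefore extends to an $M$-equivariant algebraic subbundle $\mathcal E$ of the trivial bundle with fiber $\rho$ over the affine variety $\{\xi\in L_\C\,|\,q(\xi)\neq0\}$.

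Suppose $\mathcal E_\nu\neq\rho$. Multiply a non-zero regular section of the annihilator of $\mathcal E$ by a power of $q$. We obtain a non-zero polynomial $\mathcal Q:L_\C\to\rho^*$ such that $\mathcal Q(\xi)$ kills $\mathcal E_\xi$ whenever $q(\xi)\neq0$.

After completing the square, the two integrals above also compute the Fourier transform of $\varphi_{t,u}$ in $(x,\tau')$ at every frequency. It is supported in the dual cone and has polynomial growth. By Fourier inversion,
\[
\varphi_{t,u}(Z)=\int_{\xi\in-\mathcal C_U,\ (\xi,e_2^*)=t}\widehat\varphi_u(\xi)\,\e((\xi,Z))\,d\xi,\qquad\widehat\varphi_u(\nu)=T_\infty(s)u,
\]
and we may differentiate under the integral sign. The stabilizer of $\R e_2^*$ in $M(\R)^+$ is transitive on the cone. It is conjugated into $P$ by $\gamma$, and by \eqref{E:slash} it permutes the functions $\varphi_{t,u}$. Hence $\widehat\varphi_u(\xi)\in\mathcal E_\xi$ for all $\xi$.

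Since $\mathcal E$ is equivariant, $\mathcal Q((2\pi i)^{-1}\partial)$ kills $\varphi_{t,u}|g$ for every $g\in Q(\R)^+$. The functions $\e(t\tau)$ with $t>0$ span all finite-order jets in $\tau$. So, by \eqref{E:slash}, this operator kills $(\theta(\tau)u)|g$ for all $\theta$ and all $g$ in the open set $P(\R)^+\gamma Q(\R)^+$. This contradicts Lemma \ref{L:cyclic}.\qed

\end{document}
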